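\documentclass[aps,physrev,10pt,floatfix,nofootinbib,reprint]{revtex4-2}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\e}{\mathrm{e}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Eq}[1]{Eq.~(\ref{eq:#1})}

\begin{document}

\title{An area law for unbiased Monte Carlo with autoregressive neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Autoregressive neural networks approximate Boltzmann distributions well, but removing their bias is expensive. With an error $\delta$ per site on a lattice of $V = L^d$ spins, reweighting and global Metropolis updates cost $\e^{\Omega(\delta V)}$, and neural cluster updates with symmetries remain exponentially slow at first-order transitions. In this Letter, we replace the volume in the exponent by an area. We resample a hierarchical network recursively and obtain an exact Markov chain with bounded autocorrelation time, at a cost of $O(V(1 + \delta V))\, \e^{O(\delta L^{d - 1})}$ network evaluations per update. The bound holds for every finite-range Hamiltonian at every temperature, with no assumption on mixing or on the decay of correlations. We also give versions for arbitrary initial states and for networks that are accurate only on average. In two dimensions, the area law is optimal under the exponential time hypothesis.
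\end{abstract}

\maketitle

\section{Introduction}

Simulations in statistical physics rely on Markov chain Monte Carlo (MCMC) because its error vanishes as the run gets longer~\cite{metropolis}. Near phase transitions, and in frustrated systems, the required run can be prohibitively long. Autoregressive neural networks offer independent samples from a learned approximation instead~\cite{van}, and the resulting bias can be removed by reweighting or by a Metropolis test~\cite{nicoli, mcnaughton}. Wu, Rossi, and Carleo~\cite{wrc} observed that these corrections are spoiled by exponentially suppressed configurations (ESC), to which the network gives far too little weight. Their neural cluster updates with symmetries (NCUS) lowered the autocorrelation time by orders of magnitude in simulations with up to $32 \times 32$ spins.

Later progress has come mostly from better approximations, including symmetrized~\cite{bks}, hierarchical~\cite{han}, multilevel~\cite{rigcs}, and transformer~\cite{tvan} models. The cost of correcting them still grows exponentially with the total error, which is extensive~\cite{abbott, iso}. For the critical Ising model at $L = 128$, a hierarchical network with relative free energy error $1.5 \times 10^{-4}$ retains an effective fraction of less than $10^{-3}$ of its samples, and $L = 180$ was reached by lowering that error below $10^{-5}$~\cite{tvan}. The general ways around this scaling need further input. Annealing~\cite{ais} relies on auxiliary moves that mix quickly. The guarantees for backtracking and particle filters~\cite{js, rohatgi, zhu, golowich} assume good approximations of conditional partition functions, while an autoregressive network supplies only conditional probabilities.

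In this Letter, we show that conditional probabilities and the locality of the Hamiltonian suffice. We construct an unbiased update whose overhead is linear in the total error and exponential only in the error on a cross-section of the lattice. Polynomial cost then requires an error per site of order $\ln V / L^{d - 1}$ rather than $\ln V / L^d$. In two dimensions, the linear size at which exponential growth sets in is squared. Combining this update with the clusters of Ref.~\cite{wrc} gives a sweep that escapes from every ESC. We then prove an exponential separation from NCUS on the same network, and a lower bound that applies to all algorithms. All results are analytical, and the proofs are in the Supplemental Material.

\subsection{Hierarchical neural sampling}

We consider spins $\s$ with finitely many values on a periodic lattice of $V = L^d$ sites, $d \ge 2$, with distribution $p(\s) = \e^{-\beta E(\s)} / Z$. Brackets $\av{\cdot}$ denote averages over $p$. The energy is a sum of terms, each involving sites whose coordinates differ by at most $r$. The couplings are arbitrary and may depend on position. The Ising model has $r = 1$, and the frustrated plaquette model of Ref.~\cite{wrc} has $r = 2$. For simplicity we take $L = 2^{H + 1} r$ with an integer $H \ge 1$.

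We order the spins by nested dissection~\cite{george}, as in the hierarchical networks of Ref.~\cite{han}. Two slabs of thickness $r$ in each direction cut the torus into $b := 2^d$ equal boxes. Their union is the root separator, at level $0$. Each box is cut into $b$ boxes by one central slab per direction, and the union of these slabs is a separator at the next level. This gives a $b$-ary tree whose nodes $u$ carry separators $S_u$ that partition the lattice. With $\ell_j := L / 2^j$, a box at level $j \ge 1$ has side $\ell_j - r$, and at level $H$ it coincides with its separator. The sizes $m_j := |S_u|$ at level $j$ obey
\begin{equation}
m_0 \le 2 d r L^{d - 1}, \qquad m_j \le d r \ell_j^{d - 1} \quad (j \ge 1),
\label{eq:sizes}
\end{equation}
and $\sum_j b^j m_j = V$.

No interaction joins two sibling boxes, so every term of $E$ lies along one path from the root. We assign it to the deepest separator that it touches. Writing $\ba$ for the spins on the ancestors of $u$, we have $\e^{-\beta E(\s)} = \prod_u \phi_u(\ba, \s_u)$. The partition functions of the subtrees satisfy $Z_u(\ba) = \sum_\bx \phi_u(\ba, \bx) \prod_v Z_v(\ba, \bx)$, where $v$ runs over the children of $u$. Hence $p(\s) = \prod_u p_u(\s_u \mid \ba)$, with
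\begin{equation}
p_u(\bx \mid \ba) = \frac{\phi_u(\ba, \bx) \prod_v Z_v(\ba, \bx)}{Z_u(\ba)}.
\label{eq:pu}
\end{equation}

The network, of any architecture, defines a positive distribution $q(\s) = \prod_u q_u(\s_u \mid \ba)$, where each $q_u$ is autoregressive within $S_u$. We number the spins so that each separator follows its ancestors, and write $p_i$ and $q_i$ for the conditionals of $s_i$ given $\s_{< i}$. The error on a separator is
\begin{equation}
\omega_u := \frac{p_u}{q_u} = \prod_{i \in S_u} \frac{p_i}{q_i}.
\end{equation}
It enters the analysis only, since $p_u$ is unknown. We measure cost by the number of evaluations of a conditional $q_i$. The number of other operations is proportional to it.

\subsection{Existing bias corrections}

Neural importance sampling (NIS) weights independent samples of $q$ by $w := p / q$. Neural global updates (NGU) propose such samples and accept them with probability $\min(1, w(\s') / w(\s))$. A multiple-proposal variant selects among $N$ samples and the current state~\cite{gabrie}. NCUS draws a cluster size $k$ from a fixed distribution, proposes the last $k$ spins from $q$, and accepts with the same rule. It then applies a uniformly random element of a symmetry group $G$ of $E$.

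For an observable $O$, let $f := O - \av{O}$ and let $C_O(t)$ be its normalized equilibrium autocorrelation function. We use the integrated autocorrelation time $\tau_O := \sum_{t \ge 1} C_O(t)$, which is zero for independent samples.

\section{Methods}

\subsection{Nested neural updates}

A global correction waits for a proposal that is acceptable in all regions at once. Once a separator is fixed, however, the boxes below it are independent, so each can choose among its own candidates. The candidates in a box also estimate its partition function, which is the missing factor in the weight of the separator, \Eq{pu}.

Algorithm~\ref{alg:draw} applies this observation at all scales, with $N_j$ candidates per call at level $j$ and $N_0 \ge 2$. A \emph{nested neural update} (NNU) is a call at the root with the current state $\s$ as the reference. A call without a reference produces an initial state and an estimate $\hat Z$ of $Z$. The algorithm selects among a pool of $\prod_j N_j^{b^j}$ full configurations, but its cost is only
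\begin{equation}
\sum_j b^j m_j N_0 \cdots N_j \le V \prod_j N_j.
\label{eq:cost}
\end{equation}

\begin{algorithm}[H]
\caption{$\textsc{Draw}(u, \ba)$ at level $j$, with an optional reference $\s$.}
\label{alg:draw}
\begin{algorithmic}[1]
\For{$k = 1, \ldots, N_j$}
\State If $k = 1$ and there is a reference, set $\bx^k \gets \s_u$. Otherwise draw $\bx^k \sim q_u(\cdot \mid \ba)$
\State For each child $v$, set $(\hat Z_v^k, \by_v^k) \gets \textsc{Draw}(v, (\ba, \bx^k))$, passing on the reference only if $k = 1$
\State $\hat w_k \gets \phi_u(\ba, \bx^k) \big( \prod_v \hat Z_v^k \big) / q_u(\bx^k \mid \ba)$
\EndFor
\State Choose $k$ with probability proportional to $\hat w_k$
\State Return $\hat Z_u := \sum_l \hat w_l / N_j$ and the spins $(\bx^k, (\by_v^k)_v)$
\end{algorithmic}
\end{algorithm}

The ingredients have precedents. Separate averaging over conditionally independent parts underlies multilevel integration~\cite{lw}, AND/OR importance sampling~\cite{andor}, and product-form estimators~\cite{kuntz}. Recursive resampling appears in Refs.~\cite{nsmc, dcsmc, ravi}, and keeping the current state among the candidates is the principle of particle Gibbs sampling~\cite{adh}. Our contribution is an allocation of the candidates that yields an area law, together with the mixing guarantees and lower bounds below. We know of no earlier bound of this kind for general finite-range systems.

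\subsection{Screening of suppressed configurations}

In NGU, the difficulty of leaving $\s$ is set by $w(\s) = \prod_u \omega_u$. For NNU, this role is played by a screened weight, defined from the leaves upwards by
\begin{equation}
W_u := \omega_u \prod_v \left( 1 - \frac{1}{N_{j + 1}} + \frac{W_v}{N_{j + 1}} \right)
\label{eq:W}
\end{equation}
for $u$ at level $j$. We set $\rho(\s) := W_\text{root}(\s) / (N_0 - 1)$.

\begin{lemma}
\label{lem:kernel}
For any $q$ and any $N_j$, the transition matrix $P$ of NNU satisfies detailed balance with respect to $p$, and
\begin{gather}
P(\s \to \s') \ge \frac{p(\s')}{1 + \rho(\s) + \rho(\s')}, \label{eq:minor} \\
\tau_O \le \av{\rho} + \av{\rho f^2} / \av{f^2}. \label{eq:tau}
\end{gather}
A call without a reference returns $\s$ with probability at least $p(\s) / (1 + \rho(\s))$. Its estimate $\hat Z$ is unbiased, and $\Var[\hat Z / Z] \le \av{\rho}$.
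\end{lemma}

In \Eq{W}, the excess $W_v - 1$ of each box is divided by $N_{j + 1}$ before the boxes are multiplied together. Errors in different boxes then add, and they compound only along a path from the root. By \Eq{sizes}, such a path contains at most $3 d r L^{d - 1}$ spins.

\section{Analytical results}

\subsection{Area law}

Let $\alpha \in [1, \infty]$. We say that the network has error $\delta$ per site at order $\alpha$ if, for all $u$ and $\ba$,
\begin{equation}
\Big[ \sum_\bx p_u(\bx \mid \ba)\, \omega_u(\bx \mid \ba)^\alpha \Big]^{1 / \alpha} \le \e^{\delta |S_u|},
\label{eq:renyi}
\end{equation}
where the left side is the maximum of $\omega_u$ for $\alpha = \infty$. Its logarithm is the R\'enyi divergence of order $\alpha + 1$. For $\alpha = 1$, the condition says that reweighting one separator alone would retain an effective fraction of at least $\e^{-\delta |S_u|}$ of the samples. We define
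\begin{equation}
\Delta := 3 d r\, \delta L^{d - 1}.
\end{equation}

\begin{theorem}
\label{thm:area}
Assume \Eq{renyi}, and let $K \ge 1$. With the numbers $N_j$ of \Eq{N}, one NNU costs at most
\begin{equation}
200\, K V (1 + \delta V)\, \e^{\Delta + 8 \sqrt{\Delta}}.
\label{eq:area}
\end{equation}
Moreover, $\Var[\hat Z / Z] \le 1 / K$ for a call without a reference, and every observable obeys
\begin{equation}
\tau_O \le (1 + \kappa_O) / K.
\end{equation}
Here $\kappa_O := \| f^2 \|_{\alpha'} / \av{f^2}$, the norm is taken with respect to $p$, and $1 / \alpha + 1 / \alpha' = 1$.
\end{theorem}

The factor $\kappa_O$ equals $1$ for $\alpha = \infty$, the square root of the kurtosis for $\alpha = 2$, and $\max f^2 / \av{f^2}$ for $\alpha = 1$. The cost contains neither $\beta$ nor the couplings, so critical, frustrated, and metastable systems enter it only through $\delta$. The value of $\delta$ is used to choose the $N_j$. A wrong guess affects the efficiency but never introduces bias.

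\subsection{Sweeps of growing clusters}

For finite $\alpha$, a rare ESC can still hold NNU for a long time. The clusters of Ref.~\cite{wrc} remove this possibility if they are used in increasing order. Suppose that
\begin{equation}
|\ln (p_i / q_i)| \le \epsilon \le 1 \quad \text{for all $i$ and $\s$},
\label{eq:eps}
\end{equation}
which still allows weights as large as $\e^{\epsilon V}$. Let $k_0 := \lfloor 1 / \epsilon \rfloor$ and $n := \lceil V / k_0 \rceil$. For $t = 1, \ldots, n$, we apply NNU to the last $\min(t k_0, V)$ spins, with the other spins frozen. We take the $N_j$ of Theorem~\ref{thm:area} for $\delta = \epsilon^2$ and $K = 64 n$, and call the whole sequence a \emph{nested cluster sweep}. Each update starts from a cluster that is nearly equilibrated except for $k_0$ spins.

\begin{theorem}
\label{thm:sweep}
Assume \Eq{eps}. The nested cluster sweep leaves $p$ invariant. From every initial configuration, its output is within $1/16$ of $p$ in total variation. Every observable obeys $|C_O(t)| \le 2^{-t}$, and hence $\tau_O \le 1$, in units of sweeps. A sweep costs
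\begin{equation}
O\big( V (1 + \epsilon V)^2 (1 + \epsilon^2 V)\, \e^{\Delta + 8 \sqrt{\Delta}} \big),
\end{equation}
with $\Delta = 3 d r \epsilon^2 L^{d - 1}$.
\end{theorem}

\subsection{Networks that are accurate on average}

A trained network may fail on boundary conditions $\ba$ that are rare in equilibrium. NNU is still exact in this case, and it is efficient from typical states.

\begin{theorem}
\label{thm:average}
Let $0 < \eta < 1$. In each case below, the $N_j$ can be chosen so that a call without a reference is within $2 \eta$ of $p$ in total variation, and one NNU is within $3 \eta$ of $p$ from all states in a set of probability at least $1 - \eta$.

(i) If $\av{\omega_u} \le \e^{\delta |S_u|}$ for all $u$, the cost is $(V / \eta)^{O(\ln L)}\, \e^{\Delta}$.

(ii) If the mean of $\av{\ln \omega_u}$ over the nodes of each level $j$ is at most $\delta m_j$, and $q_i \ge \e^{-c}$ for a constant $c$, the cost is
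\begin{equation}
V^{O(1)} \eta^{-1} \exp \big[ O\big( (\delta V / \eta)^{1 - 1 / d} \big) \big].
\end{equation}
\end{theorem}

Case (ii) needs only a bound on the Kullback--Leibler divergence per site at each level. For comparison, NIS needs about $\e^{D_\text{KL}(p \| q)}$ samples when $\ln w$ is concentrated~\cite{cd}, and this can be $\e^{\delta V}$. In two dimensions, the exponent is thus replaced by its square root.

\subsection{First-order transitions}

To compare with the existing corrections, we consider a network that has some error at every site:
\begin{equation}
\Big( \sum_{s_i} \sqrt{p_i q_i} \Big)^2 \le \e^{-\gamma} \quad \text{for all $i$ and $\s_{< i}$}.
\label{eq:gamma}
\end{equation}
We say that the system is at coexistence if there are constants $h_1 < h_2$ and $c, \sigma, J > 0$ with the following properties. Changing one spin changes $E$ by at most $J$. The events $E \le h_1 V$ and $E \ge h_2 V$ each have probability at least $c$. The energies in between have probability at most $\e^{-\sigma L^{d - 1}}$.

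\begin{theorem}
\label{thm:slow}
Assume \Eq{gamma}, in any autoregressive order. The effective sample fraction of NIS and the equilibrium acceptance rate of NGU are at most $\e^{-\gamma V}$. Averaging $q$ over $G$ multiplies these bounds by at most $|G|$, and using $N$ proposals multiplies the latter by at most $N$. At coexistence, NCUS with any distribution of cluster sizes obeys
\begin{equation}
1 + \tau_E \ge \frac{c^4 \lambda^2}{\e^{-\sigma L^{d - 1}} + \e^{-\lambda \gamma V}}, \qquad \lambda := \frac{h_2 - h_1}{J}.
\label{eq:slow}
\end{equation}
\end{theorem}

The Potts model with sufficiently many states is at coexistence at its transition point for large $L$, with the thresholds placed at $1/3$ and $2/3$ of the bonds satisfied~\cite{bct}. As a model of a slightly miscalibrated network, take $q_i \propto p_i\, \e^{\epsilon \mathbf{1}[s_i = 1]}$, which obeys \Eq{eps}. With $z := p_i(1 \mid \s_{< i})$, the left side of \Eq{gamma} equals
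\begin{equation}
1 - \frac{z (1 - z) (\e^{\epsilon / 2} - 1)^2}{1 - z + z \e^\epsilon}.
\end{equation}
The local energies are bounded, so $z$ is bounded away from $0$ and $1$, and $\gamma = \Theta(\epsilon^2)$.

Now set $\epsilon^2 = L^{1 - d}$. Every method in Theorem~\ref{thm:slow} then needs $\e^{\Omega(L)}$ evaluations per effective sample. The same network satisfies \Eq{renyi} with $\alpha = 1$ and $\delta = \epsilon^2$ (Sec.~\ref{sec:sweep}), and $\kappa_E = O(1)$ at coexistence. NNU therefore reaches $\tau_E \le 1$ with $O(V L)$ evaluations per update. The nested cluster sweep mixes from every state with $O(V^2 L^2)$ evaluations.

\subsection{Optimality}

The remaining exponential cannot be removed in general. The randomized exponential time hypothesis (ETH) states that no bounded-error algorithm solves 3-SAT with $m$ variables in time $2^{o(m)}$. We let the sampler read the Hamiltonian and evaluate the network, and require total variation error at most $1/4$.

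\begin{theorem}
\label{thm:eth}
Assume ETH, and let $d = 2$ and $r = 1$, with four states per site. No sampler runs in time $V^{O(1)} \e^{o(\delta L)}$ on all instances obeying \Eq{renyi}, even for $\alpha = \infty$. No sampler runs in time $V^{O(1)} \e^{o(\sqrt{\delta V})}$ on all instances of Theorem~\ref{thm:average}(ii).
\end{theorem}

The hard instances exist at every scale $\ln L \ll \delta L \lesssim L$ for the first statement, and $\ln L \ll \sqrt{\delta V} \lesssim L$ for the second. Both exponents are therefore optimal up to constant factors throughout these ranges.

\section{Conclusions}

We have shown that the bias of an autoregressive sampler can be removed at a cost that is exponential only in its error on a cross-section, for any finite-range Hamiltonian. Under a uniform bound on the conditionals, growing clusters extend the guarantee to all initial states, which settles the ESC problem for such networks. At a first-order transition, the same network can give polynomial cost with our updates and exponential cost with NCUS.

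Several questions remain open. We have not tested the method numerically, and the constants are not optimized. The spins must be ordered hierarchically, so networks that generate them row by row would have to be retrained. We do not prove that training reaches a given $\delta$. In particular, a small variational free energy does not imply our hypotheses, because $q$ can omit half of the probability mass at a price of $\ln 2$ in $D_\text{KL}(q \| p)$. Finally, Theorem~\ref{thm:eth} uses strong inhomogeneous couplings. It leaves room for faster methods in translation-invariant models, or under the stronger condition of \Eq{eps}.

\clearpage
\widetext

\begin{center}
\textbf{\large Supplemental material}
\end{center}

\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Transition matrix of the nested update}

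We prove Lemma~\ref{lem:kernel}, apart from \Eq{tau}. The argument uses only the tree factorization, and it allows separators of unequal or zero size.

Consider a call at $u$ with ancestor spins $\ba$ and $N$ candidates. Let $\by$ be a configuration of the subtree of $u$, made of $\bx$ on $S_u$ and $\by_v$ on the subtree of each child $v$. From the leaves upwards, define the random measures
\begin{equation}
\nu^k(\by) := \omega_u(\bx \mid \ba)\, \mathbf{1}[\bx^k = \bx] \prod_v \mu_v^k(\by_v), \qquad
\mu_u := \frac{1}{N} \sum_{k = 1}^N \nu^k,
\end{equation}
where $\mu_v^k$ belongs to the call at $v$ made for candidate $k$. We write $|\mu|$ for total mass and $\EE$ for the expectation in a call without a reference, in which the $\nu^k$ are independent and identically distributed. Three facts follow by induction on the height of $u$.

(a) With or without a reference, $|\mu_u| = \hat Z_u / Z_u(\ba)$, and given all candidates the returned spins have law $\mu_u / |\mu_u|$. Indeed, \Eq{pu} and the induction hypothesis give $|\nu^k| = \hat w_k / Z_u(\ba)$. The index $k$ is thus chosen in proportion to $|\nu^k|$, after which the output has law $\nu^k / |\nu^k|$.

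(b) $\EE \nu^k(\by) = \EE \mu_u(\by) = p(\by \mid \ba)$. This holds because $q_u \omega_u = p_u$ and the calls at the children are independent given $\bx^k$.

(c) In a call with reference $\by$, the mean of any function $F(\mu_u)$ is $\EE[\mu_u(\by) F(\mu_u)] / p(\by \mid \ba)$. To see this, use the symmetry between candidates to write $\EE[\mu_u(\by) F(\mu_u)] = \EE[\nu^1(\by) F(\mu_u)]$, and note that
\begin{equation}
\frac{\nu^1(\by)}{p(\by \mid \ba)} = \frac{\mathbf{1}[\bx^1 = \bx]}{q_u(\bx \mid \ba)} \prod_v \frac{\mu_v^1(\by_v)}{p(\by_v \mid \ba, \bx)}.
\end{equation}
Reweighting by the first factor fixes $\bx^1 = \bx$. By induction, each further factor turns the call at $v$ into a call with reference $\by_v$. The candidates $k \ge 2$ are unaffected. This is exactly the call with reference $\by$.

Next, define $W_u(\by) := \EE[\nu^1(\by) |\nu^1|] / p(\by \mid \ba)$. Independence and (b) give
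\begin{equation}
\frac{\EE[\mu_u(\by) |\mu_u|]}{p(\by \mid \ba)} = \frac{W_u(\by) + N - 1}{N}, \qquad
W_u(\by) = \omega_u \prod_v \frac{\EE[\mu_v(\by_v) |\mu_v|]}{p(\by_v \mid \ba, \bx)},
\label{eq:second}
\end{equation}
so this $W_u$ is the one in \Eq{W}.

At the root, with $N = N_0$, facts (a) and (c) yield
\begin{equation}
p(\s) P(\s \to \s') = \EE \frac{\mu(\s) \mu(\s')}{|\mu|} = \frac{1}{N} \sum_{k, l} \EE \frac{\nu^k(\s) \nu^l(\s')}{|\nu^1| + \cdots + |\nu^N|}.
\end{equation}
This is symmetric in $\s$ and $\s'$, which proves detailed balance. For the lower bound we follow the double conditioning argument of Ref.~\cite{alv} and keep the $N (N - 1)$ equal terms with $k \ne l$. Under the probability measure reweighted by $\nu^1(\s) \nu^2(\s') / [p(\s) p(\s')]$, the denominator has mean $W(\s) + W(\s') + N - 2$, where $W := W_\text{root}$. Jensen's inequality gives
\begin{equation}
P(\s \to \s') \ge \frac{(N - 1)\, p(\s')}{W(\s) + W(\s') + N - 2},
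\end{equation}
which implies \Eq{minor}. In the same way, a call without a reference returns $\s$ with probability
\begin{equation}
\EE \frac{\mu(\s)}{|\mu|} \ge \frac{N p(\s)}{W(\s) + N - 1} \ge \frac{p(\s)}{1 + \rho(\s)}.
\end{equation}
Finally, $\EE |\mu| = 1$ by (b), and averaging \Eq{second} over $p$ gives $\Var |\mu| = (\av{W} - 1) / N \le \av{\rho}$.

\section{Bound on the autocorrelation time}

We prove \Eq{tau}. Bounds of a similar form are known for independent Metropolis samplers~\cite{dl}. All entries of $P$ are positive, so $g := \sum_{t \ge 0} P^t f$ converges, and $\av{f g} = (1 + \tau_O) \av{f^2}$. Let primes denote evaluation at $\s'$. Since $\av{f} = 0$, $f = (1 - P) g$, and $P$ is reversible, we have the two expressions
\begin{equation}
\av{f g} = \frac{1}{2} \sum_{\s, \s'} p\, p' (f - f') (g - g') = \frac{1}{2} \sum_{\s, \s'} p\, P(\s \to \s') (g - g')^2.
\end{equation}
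The Cauchy--Schwarz inequality applied to the first one gives
\begin{equation}
\av{f g}^2 \le \Big[ \frac{1}{2} \sum_{\s, \s'} p\, p' (1 + \rho + \rho') (f - f')^2 \Big] \Big[ \frac{1}{2} \sum_{\s, \s'} \frac{p\, p' (g - g')^2}{1 + \rho + \rho'} \Big].
\end{equation}
The first bracket equals $\av{f^2} + \av{\rho f^2} + \av{\rho} \av{f^2}$. By \Eq{minor}, the second is at most $\av{f g}$. Dividing by $\av{f g} \av{f^2}$ completes the proof of Lemma~\ref{lem:kernel}.

\section{Allocation of candidates}
\label{sec:alloc}

We prove Theorem~\ref{thm:area}. Let $\delta_j := \delta m_j$. By \Eq{sizes}, $\delta_0 \le 2 \Delta / 3$ and $\delta_j \le 2^{-j} \Delta / 3$ for $j \ge 1$, so $\sum_j \delta_j \le \Delta$. Set $\theta_j := 2^{-j / 2} / b$ and $y_{H + 1} := 0$. For $j = H, \ldots, 1$, and then for the root, define
\begin{equation}
\begin{gathered}
x_j := \delta_j + b y_{j + 1}, \qquad
N_j := \max \left( 1, \left\lceil \frac{\e^{x_j} - 1}{\theta_j} \right\rceil \right), \qquad
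\e^{y_j} := 1 + \frac{\e^{x_j} - 1}{N_j}, \\
x_0 := \delta_0 + b y_1, \qquad N_0 := 1 + \lceil K \e^{x_0} \rceil.
\end{gathered}
\label{eq:N}
\end{equation}

\emph{Variance.} We claim that $\| W_u \|_\alpha \le \e^{x_j}$ at level $j$ for every $\ba$, where the norm is taken with respect to $p(\cdot \mid \ba)$. Given $\ba$ and $\s_u$, the factors of the children in \Eq{W} are independent under $p$. By induction and Minkowski's inequality, each has norm at most $\e^{y_{j + 1}}$. Taking the norm over $\s_u$ with \Eq{renyi} gives $\| W_u \|_\alpha \le \e^{\delta_j + b y_{j + 1}}$, as claimed. Hence $\av{\rho} \le \| \rho \|_\alpha \le 1 / K$. The bounds on $\hat Z$ and $\tau_O$ follow from Lemma~\ref{lem:kernel} and H\"older's inequality.

\emph{Cost.} Since $y_j \le \e^{y_j} - 1 \le \theta_j$, we have
\begin{equation}
\sum_{j = 0}^H x_j \le \Delta + \sum_{j \ge 1} 2^{-j / 2} = \Delta + 1 + \sqrt{2}.
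\label{eq:sumx}
\end{equation}
Also $N_0 \le 3 K \e^{x_0}$. If $N_j = 1$ for all $j \ge 1$, \Eq{area} follows at once. Otherwise, let $h \ge 1$ be the deepest level with $N_h \ge 2$.

If $N_j \ge 2$, rounding up changes it by less than a factor of two, so $\e^{y_j} - 1 > \theta_j / 2$. For $j \ge 2$ this implies, using $b \ge 4$,
\begin{equation}
\e^{x_{j - 1}} - 1 \ge b (\e^{y_j} - 1) > 2 \theta_j > \theta_{j - 1},
\end{equation}
so that $N_{j - 1} \ge 2$ as well. Therefore $b y_j \ge b \ln (1 + \theta_j / 2) \ge 2^{-j / 2} / 4$ for all $1 \le j \le h$.

We have $N_j = (\e^{x_j} - 1) / (\e^{y_j} - 1) \le \e^{x_j} x_j / y_j$ at these levels, and the product of the ratios telescopes:
\begin{equation}
\prod_{j = 1}^h \frac{x_j}{y_j} = \frac{b^h x_h}{b y_1} \prod_{j = 1}^{h - 1} \left( 1 + \frac{\delta_j}{b y_{j + 1}} \right)
\le 4 \sqrt{2}\, b^h x_h \prod_{j \ge 1} \left( 1 + 2 \Delta\, 2^{-j / 2} \right).
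\end{equation}
For $j > h$ we have $y_j = x_j$, so $b^h x_h = \sum_{j \ge h} b^j \delta_j \le \delta V$. By $\ln (1 + z) \le \sqrt{z}$, the last product is at most $\exp(\sqrt{2 \Delta} \sum_{j \ge 1} 2^{-j / 4}) \le \e^{8 \sqrt{\Delta}}$. Together with \Eq{sumx}, this gives
\begin{equation}
\prod_{j = 0}^H N_j \le 12 \sqrt{2}\, \e^{1 + \sqrt{2}}\, K \delta V \e^{\Delta + 8 \sqrt{\Delta}} \le 200\, K \delta V \e^{\Delta + 8 \sqrt{\Delta}}.
\end{equation}
Equation~(\ref{eq:cost}) completes the proof.

\section{Mixing from an arbitrary configuration}
\label{sec:sweep}

We prove Theorem~\ref{thm:sweep}. We first convert the uniform error $\epsilon$ into a R\'enyi error $\epsilon^2$, a step familiar from differential privacy~\cite{bun}. Let $X := \ln (p_i / q_i) \in [-\epsilon, \epsilon]$, and let $\EE_i$ be the average over $s_i \sim p_i$. Hoeffding's lemma gives $\EE_i \e^{\pm X} \le \exp(\pm \EE_i X + \epsilon^2 / 2)$. Since $\EE_i \e^{-X} = 1$, we obtain $\EE_i X \le \epsilon^2 / 2$, and then $\EE_i \e^X \le \e^{\epsilon^2}$. Averaging over the spins of a separator from last to first proves \Eq{renyi} with $\alpha = 1$ and $\delta = \epsilon^2$.

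Fix the initial configuration. Let $\pi_t$ be $p$ conditioned on the initial values of the spins that are frozen in update $t$. Thus $\pi_0$ is a point mass and $\pi_n = p$. The frozen spins form a prefix of the order, so $\pi_t$ is the product of the $p_i$ over the free spins. It factorizes on the same tree, with $\omega_u$ replaced by the product of $p_i / q_i$ over the free spins of $S_u$. The conditional mean of this product is at most $\e^{\epsilon^2 m_j}$. Lemma~\ref{lem:kernel} and Sec.~\ref{sec:alloc} therefore apply. The matrix $P_t$ of update $t$ preserves $\pi_t$, and its function $\rho_t$ has mean at most $1 / K$ under $\pi_t$. The same bound holds for $\rho_0$, defined with no free spins. Since the frozen values were arbitrary, $P_t$ also preserves $p$.

By \Eq{W}, $\rho_t$ is a polynomial with nonnegative coefficients, of degree at most one in each ratio $p_i / q_i$. Setting the ratios of the newly released spins to $1$ turns it into $\rho_{t - 1}$. Hence $\rho_t \le \e^{\epsilon k_0} \rho_{t - 1} \le \e\, \rho_{t - 1}$. From \Eq{minor} and $1 / (1 + z) \ge 1 - z$, we have $\| P_t(\s \to \cdot) - \pi_t \|_\text{TV} \le \rho_t(\s) + 1 / K$ on the support of $\pi_t$. Averaging over $\s \sim \pi_{t - 1}$ gives
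\begin{equation}
\| \pi_{t - 1} P_t - \pi_t \|_\text{TV} \le (\e + 1) / K \le 4 / K.
\end{equation}
Transition matrices do not increase total variation, so these errors add. The sweep $Q := P_1 \cdots P_n$ thus obeys $\| Q(\s \to \cdot) - p \|_\text{TV} \le 4 n / K = 1 / 16$ for all $\s$.

For $\av{f} = 0$, the Cauchy--Schwarz inequality now gives
\begin{equation}
(Q f)(\s)^2 \le \sum_{\s'} |Q(\s \to \s') - p(\s')| \sum_{\s'} [Q(\s \to \s') + p(\s')] f(\s')^2 \le \frac{(Q f^2)(\s) + \av{f^2}}{8}.
\end{equation}
Averaging over $p$ yields $\av{(Q f)^2} \le \av{f^2} / 4$, and hence $|C_O(t)| \le 2^{-t}$. The cost is at most $n$ times \Eq{area}, with $K = 64 n$ and $n \le 1 + 2 \epsilon V$.

\section{Average-case errors}

We prove Theorem~\ref{thm:average}. Given thresholds $t_j \ge 0$, let $A$ be the set of configurations with $\omega_u \le \e^{t_j}$ for every level $j$ and every node $u$ in it. Choose $N_j := \lceil b\, \e^{t_j + 1} \rceil$ for $j \ge 1$, and $N_0 := 1 + \lceil \e^{t_0 + 1} / \eta \rceil$. On $A$, induction in \Eq{W} gives $W_u \le \e^{t_j} (1 + 1 / b)^b \le \e^{t_j + 1}$, so $\rho \le \eta$.

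By Lemma~\ref{lem:kernel}, each $\s' \in A$ is then produced with probability at least $(1 - \eta) p(\s')$ without a reference, and at least $(1 - 2 \eta) p(\s')$ from a reference in $A$. The claimed distances follow if $p(A) \ge 1 - \eta$. The cost is at most
\begin{equation}
V\, \frac{3 \e}{\eta}\, (2 \e b)^H\, \e^{\sum_j t_j} = V^{O(1)} \eta^{-1} \e^{\sum_j t_j}.
\end{equation}
It remains to choose the thresholds.

(i) Take $t_j := \delta m_j + \ln (V / \eta)$. Markov's inequality and a union bound over at most $V$ nodes give $p(A) \ge 1 - \eta$. Moreover, $\sum_j t_j \le \Delta + \log_2 L\, \ln (V / \eta)$.

(ii) Since $\av{1 / \omega_u} = 1$, the nonnegative variable $\ln \omega_u - 1 + 1 / \omega_u$ has mean $\av{\ln \omega_u}$. Therefore $p(\ln \omega_u > 1 + z) \le \av{\ln \omega_u} / z$ for $z > 0$. By \Eq{sizes}, these means sum to at most $2 d r \delta V / \ell_j$ over level $j$. Let $\ell_* := (\delta V / \eta)^{1 / d}$ and
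\begin{equation}
t_j := \begin{cases}
c\, m_j, & \ell_j \le \ell_*, \\
1 + 7 d r\, \ell_*^{d - 1} \sqrt{\ell_* / \ell_j}, & \ell_j > \ell_*.
\end{cases}
\end{equation}
A threshold of the first kind is never exceeded, because $q_i \ge \e^{-c}$. At a level of the second kind, the threshold is exceeded with probability at most $(2 \eta / 7) \sqrt{\ell_* / \ell_j}$. These probabilities sum to at most $(2 \eta / 7) / (1 - 2^{-1 / 2}) < \eta$. Summing the two geometric series gives $\sum_j t_j \le H + 1 + (4 c + 24)\, d r\, \ell_*^{d - 1}$, as required.

\section{Lower bounds for the existing corrections}

We prove Theorem~\ref{thm:slow}. Fix all but the last $k$ spins, and let $p(\by)$ and $q(\by)$ be the conditional laws of those $k$ spins. Summing from the last spin backwards with \Eq{gamma} gives $(\sum_\by \sqrt{p(\by) q(\by)})^2 \le \e^{-\gamma k}$. The equilibrium acceptance rate of a cluster of size $k$ is therefore
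\begin{equation}
\sum_{\by, \by'} \min [p(\by) q(\by'), p(\by') q(\by)] \le \sum_{\by, \by'} \sqrt{p(\by) q(\by) p(\by') q(\by')} \le \e^{-\gamma k}.
\label{eq:acc}
\end{equation}
NGU is the case $k = V$. The effective sample fraction of NIS is $1 / \av{w}$, which by Jensen's inequality is at most $\av{w^{-1 / 2}}^2 = (\sum \sqrt{p q})^2 \le \e^{-\gamma V}$. For the average $\bar q$ of $q$ over $G$, subadditivity of the square root and invariance of $p$ give $\sum \sqrt{p \bar q} \le \sqrt{|G|} \sum \sqrt{p q}$. With $N$ proposals and selection in proportion to $w$, a given proposal $\s'$ is chosen with probability at most $\min(1, w(\s') / w(\s))$. A union bound gives the factor $N$.

For NCUS, let $M$ be the reversible mixture of cluster updates, and let $\Pi$ be the average over $G$, which is an orthogonal projection. For $G$-invariant observables, NCUS has the same autocorrelations as the reversible chain $\Pi M \Pi$. Let $\chi := \mathbf{1}[E \le h_1 V]$, which is invariant. Its Dirichlet form $\Phi := \av{\chi\, (1 - \Pi M \Pi) \chi}$ is the equilibrium probability of a step of $M$ from $\chi = 1$ to $\chi = 0$. Such a step either ends at an intermediate energy or changes at least $\lambda V$ spins. By stationarity and \Eq{acc},
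\begin{equation}
\Phi \le \e^{-\sigma L^{d - 1}} + \e^{-\lambda \gamma V}.
\end{equation}
Let $f := E - \av{E}$. The Cauchy--Schwarz inequality for the nonnegative operator $1 - \Pi M \Pi$ gives $\av{f \chi}^2 \le \Phi\, (1 + \tau_E) \av{f^2}$. On the other hand,
\begin{equation}
|\av{f \chi}| = \sum_{\chi(\s) = 1,\ \chi(\s') = 0} p(\s) p(\s') [E(\s') - E(\s)] \ge c^2 (h_2 - h_1) V,
\end{equation}
and $|f| \le J V$. These three inequalities imply \Eq{slow}. The last two also show that $\max f^2 / \av{f^2} \le 1 / (c^4 \lambda^2)$, which is the bound $\kappa_E = O(1)$ used in the main text.

\section{Hard instances}

We prove Theorem~\ref{thm:eth}. By the sparsification lemma~\cite{ipz} and the standard linear-size reduction from 3-SAT~\cite{gjs}, ETH excludes a bounded-error algorithm that finds a maximum cut of every $m$-vertex graph in time $2^{o(m)}$. We may pad the graph so that $m$ is a power of two, and we embed it in the lattice with the usual grid of crossing wires.

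Let $g \ge 4$ be a power of two with $\ln g = o(m)$, and let $L := g m$. Coordinates run from $0$ to $L - 1$, with the root separator at $0$ and $L / 2$. Each site carries a horizontal bit and a vertical bit. For $i = 1, \ldots, m$, horizontal wire $i$ consists of the horizontal bits in row $(i - 1) g + 1$. Vertical wire $i$ consists of the vertical bits in the column with the same coordinate. All other bits are free.

We add an energy $m^2$ for each pair of unequal neighbors along a wire, and for unequal bits at the crossing of horizontal wire $i$ with vertical wire $i$. For each edge $\{i, i'\}$ of the graph with $i < i'$, we add $-1$ if the bits differ at the crossing of horizontal wire $i$ with vertical wire $i'$. There are fewer than $m^2$ edges, so the ground states pay no penalty and encode the maximum cuts. The energies are integers. With $\e^\beta := 8 \cdot 4^V$, the ground states thus have probability at least $8 / 9$, and a sampler with error $1 / 4$ finds a maximum cut with probability above $0.6$.

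For the first statement, let $q_u$ be uniform at the levels with $\ell_j \ge g$. There, $S_u$ consists of at most four lines at even coordinates, while the wires have odd coordinates. Each line is crossed by at most $\ell_j / g$ wires, and $|S_u| \ge \ell_j$. The free bits are uniform and independent under $p$, so $\omega_u \le 2^{4 \ell_j / g} \le 2^{4 |S_u| / g}$. At the levels with $\ell_j < g$, a box meets at most one horizontal and one vertical wire. Its interactions form a forest, so the exact conditionals can be computed in polynomial time, and we take $q_u = p_u$.

This $q$ can be evaluated in polynomial time and obeys \Eq{renyi} with $\alpha = \infty$ and $\delta = (4 \ln 2) / g$. Since $\delta L = (4 \ln 2)\, m$ and $V = 2^{o(m)}$, a running time $V^{O(1)} \e^{o(\delta L)}$ would contradict ETH.

For the second statement, take any power of two $L \ge 8 m$ with $\ln L = o(m)$. Place the construction with $g = 4$ and open wires inside a single box with $\ell_j = 4 m$, leave all other spins free, and let $q$ be uniform. Then $\omega_u = 1$ outside the subtree of this box, and $\omega_u \le 4^{|S_u|}$ inside it. The subtree contains a fraction of at most $(4 m / L)^2$ of each level. The hypothesis of Theorem~\ref{thm:average}(ii) therefore holds with $c = \ln 4$ and $\delta = (4 m / L)^2 \ln 4$. Now $\sqrt{\delta V} = 4 m \sqrt{\ln 4}$, so a running time $V^{O(1)} \e^{o(\sqrt{\delta V})}$ would again contradict ETH.

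\end{document}
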